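\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\fB}{{\mathfrak B}}
\newcommand{\fV}{{\mathfrak V}}
\newcommand{\fW}{{\mathfrak W}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\M}{{\mathbb M}}

\begin{document}

\title{An elementary proof of the fixed point theorem for the free ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Shamovich's theorem that the fixed points of an origin-preserving noncommutative self map of the free ball are the points of the ball with entries in a certain linear subspace. The proof uses only the definition of a noncommutative map and the positivity of one $2 \times 2$ block matrix. It also applies to maps that move the origin. As an application, we recover the classification of multiplier algebras of subvarieties of the free ball up to completely isometric isomorphism.
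\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

The fixed points of a holomorphic self map of the Euclidean ball $\B_d \subset \C^d$ are very rigid. By a theorem of Herv\'e \cite{Her63} and Rudin \cite[Section 8.2]{Rudin}, if there are any, then they form the intersection of $\B_d$ with an affine subspace. This fact has consequences for operator algebras. Davidson, Ramsey and Shalit used it in \cite{DRS15} to show that completely isometric isomorphisms between multiplier algebras of subvarieties of $\B_d$ come from automorphisms of the ball.

In the theory of noncommutative (nc) functions, which goes back to Taylor \cite{Tay73} and is developed in \cite{KVV} and \cite{AM15}, the role of $\B_d$ is played by the free ball $\fB_d$ of strict row contractions of all sizes. Salomon, Shalit and Shamovich studied the isomorphism problem for subvarieties of $\fB_d$ in \cite{SSS}. With this problem in mind, Shamovich proved in \cite[Theorem 3.12]{Sha18} that if an nc self map of $\fB_d$ fixes the origin, then its fixed points are exactly the points that satisfy the linear relations of its scalar fixed points. His proof combines Perron--Frobenius theory for completely positive maps, Vigu\'e's results on complex geodesics \cite{Vig85}, a codimension count for the non-generic points, and a case analysis for fixed sets of small dimension. Belinschi and Shamovich later developed nc iteration theory in \cite{BS}, and used it to remove an assumption on scalar points from the isomorphism theorem of \cite{Sha18}. We are not aware of another published proof of the fixed point theorem.

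In Section \ref{sec:main} we will prove the theorem by linear algebra. The main step is to show that if $X$ is fixed and $AB = I$, then $AXB$ is fixed, provided it lies in the ball. The theorem follows because the fixed point set is also closed under direct sums. The argument quotes no outside result and has no cases. It uses neither the theorem of Herv\'e and Rudin nor the analyticity of nc maps.

Our one tool comes from interpolation theory. Lemma \ref{lem:stein} is the easy half of the nc Pick theorem, in the form given by Muhly and Solel in \cite{MS11}, following the Lyapunov order of Cohen and Lewkowicz \cite{CL09}. Ball, Marx and Vinnikov call this property Stein dominance, and the similarity argument that we reproduce can be found in \cite[Section 6]{BMV}. A similarity of the same kind appears in \cite[Lemma 3.2]{Sha18}. The new ingredient is the choice of the matrix to which the lemma is applied in Proposition \ref{prop:compression}. It is modeled on the classical principle that a singular Pick matrix forces values of the interpolant (see \cite{AM02}). Writing a sum as a compression of a direct sum, as we do in the last step, is a standard device of matrix convexity (see \cite{EW97}).

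In Section \ref{sec:application} we will explain how the isomorphism theorems of \cite{Sha18} and \cite{BS} follow, with no need for iteration theory.

\section{Basic Definitions and Notations} \label{sec:notation}

Let $d$ be a positive integer. We write $M_{m,n}$ for the complex $m \times n$ matrices and $M_n = M_{n,n}$. For a matrix $T$, the notations $T \geq 0$ and $T > 0$ mean that $T$ is positive semidefinite and positive definite, respectively. Let $\M_d(n)$ be the space of $d$-tuples $X = (X_1,\ldots,X_d)$ of $n \times n$ matrices. Direct sums of tuples are taken coordinatewise, and $AXB = (AX_1B,\ldots,AX_dB)$ for $A \in M_{m,n}$ and $B \in M_{n,m}$. We regard a tuple as a block row, so that $XY^* = \sum_j X_jY_j^*$ for $X, Y \in \M_d(n)$. The free ball is
\[
\fB_d = \bigsqcup_{n=1}^{\infty} \fB_d(n), \qquad \fB_d(n) = \{X \in \M_d(n) \mid I - XX^* > 0\}.
\]
The points of the first level $\fB_d(1) = \B_d$ are called scalar.

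A tuple $X \in \M_d(n)$ is also an $n \times n$ matrix with entries in $\C^d$. If $e_1,\ldots,e_n$ is the standard basis of $\C^n$, then the $(a,b)$ entry is $e_a^* X e_b$. For a linear subspace $E \subset \C^d$, let $M_n(E)$ denote the set of tuples all of whose entries lie in $E$. A relation $\sum_j c_j X_j = 0$ holds if and only if it holds for every entry of $X$. Hence $M_n(E)$ is exactly the set of tuples that satisfy all the linear relations satisfied by $E$.

A map $f \colon \fB_d \to \fB_e$ is called an nc map if it has the following properties:
\begin{itemize}
\item $f(\fB_d(n)) \subset \fB_e(n)$ for all $n$;
\item $f(X \oplus Y) = f(X) \oplus f(Y)$ for all $X, Y \in \fB_d$;
\item $f(S^{-1}XS) = S^{-1}f(X)S$ whenever $S$ is invertible and both $X$ and $S^{-1}XS$ lie in $\fB_d$.
\end{itemize}
If $e = d$, we write $\Fix(f)$ for the set of fixed points of $f$ and $\Fix(f)(n)$ for its $n$-th level. By the second property, $\Fix(f)$ is closed under direct sums.

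Finally, for $X \in \M_d(n)$ and $T \in M_n$ put
\[
\Phi_X(T) = \sum_{j=1}^d X_j T X_j^* = X (I_d \otimes T) X^*.
\]
The map $\Phi_X$ preserves positivity and satisfies $\|\Phi_X(T)\| \leq \|XX^*\|\,\|T\|$. Thus for $X \in \fB_d(n)$ the Neumann series converges, and
\begin{equation} \label{eq:stein}
T - \Phi_X(T) = G \quad \Longleftrightarrow \quad T = \sum_{k=0}^{\infty} \Phi_X^k(G).
\end{equation}
In particular, the equation on the left has a unique solution $T$ for every $G \in M_n$, and $T \geq 0$ if $G \geq 0$.

\section{Main Result} \label{sec:main}

Throughout this section $f \colon \fB_d \to \fB_d$ is an nc map. By definition, $f$ preserves the inequality $I - \Phi_Z(I) > 0$. We first observe that similarities allow us to replace $I$ by any other matrix.

\begin{lem} \label{lem:stein}
Let $Z \in \fB_d(n)$ and $T \in M_n$. If $T - \Phi_Z(T) \geq 0$, then $T - \Phi_{f(Z)}(T) \geq 0$.
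\end{lem}
\begin{proof}
By \eqref{eq:stein} we have $T \geq 0$. For $\varepsilon > 0$ set $T_\varepsilon = T + \varepsilon I$ and $S = T_\varepsilon^{1/2}$. Every $Y \in \M_d(n)$ satisfies
\[
I - (S^{-1}YS)(S^{-1}YS)^* = S^{-1}\bigl(T_\varepsilon - \Phi_Y(T_\varepsilon)\bigr)S^{-1},
\]
so $S^{-1}YS \in \fB_d$ if and only if $T_\varepsilon - \Phi_Y(T_\varepsilon) > 0$. This condition holds for $Y = Z$, because $T_\varepsilon - \Phi_Z(T_\varepsilon) \geq \varepsilon(I - ZZ^*) > 0$. Therefore $S^{-1}f(Z)S = f(S^{-1}ZS) \in \fB_d$, and the condition holds for $Y = f(Z)$. Now let $\varepsilon \to 0$.
\end{proof}

To compare a point $W$ with a fixed point $X$, we apply the lemma to $X \oplus W$. We choose $T$ so that the inequality in the hypothesis is degenerate, which leaves $f(W)$ no room to move.

\begin{prop} \label{prop:compression}
Let $X \in \Fix(f)(n)$, and let $A \in M_{m,n}$ and $B \in M_{n,m}$ satisfy $AB = I$. If $W = AXB$ lies in $\fB_d$, then $f(W) = W$.
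\end{prop}
\begin{proof}
Put
\[
Y = f(W), \qquad C = B - \sum_j X_j B W_j^*, \qquad D = I - WW^* > 0.
\]
Since $AB = I$ and $AX_jB = W_j$, we have $AC = D$. By \eqref{eq:stein} there is $R \in M_n$ with $R - \Phi_X(R) = CD^{-1}C^*$. The matrix $T = \left(\begin{smallmatrix} R & B \\ B^* & I \end{smallmatrix}\right)$ then satisfies
\[
T - \Phi_{X \oplus W}(T) = \begin{pmatrix} CD^{-1}C^* & C \\ C^* & D \end{pmatrix} = \begin{pmatrix} C \\ D \end{pmatrix} D^{-1} \begin{pmatrix} C \\ D \end{pmatrix}^{*} \geq 0.
\]
As $f(X \oplus W) = X \oplus Y$, Lemma \ref{lem:stein} gives
\[
T - \Phi_{X \oplus Y}(T) = \begin{pmatrix} CD^{-1}C^* & B - \sum_j X_j B Y_j^* \\ B^* - \sum_j Y_j B^* X_j^* & I - YY^* \end{pmatrix} \geq 0.
\]
Multiply by $\begin{pmatrix} A & -I \end{pmatrix}$ on the left and by its adjoint on the right. Using $ACD^{-1}C^*A^* = D$, we get
\[
0 \leq (I - WW^*) - (I - WY^*) - (I - YW^*) + (I - YY^*) = -(W - Y)(W - Y)^*.
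\]
Hence $Y = W$.
\end{proof}

We can now prove \cite[Theorem 3.12]{Sha18}.

\begin{thm} \label{thm:main}
Let $f \colon \fB_d \to \fB_d$ be an nc map with $f(0) = 0$. Then there is a linear subspace $E \subset \C^d$ such that
\[
\Fix(f)(n) = \fB_d(n) \cap M_n(E) \quad \text{for all } n \geq 1.
\]
In other words, the scalar fixed points form the set $\B_d \cap E$, and a point of $\fB_d$ is fixed if and only if it satisfies the linear relations of $E$.
\end{thm}
\begin{proof}
Let $E$ be the linear span of the entries of all the fixed points of $f$, on all levels. Then $\Fix(f)(n) \subset M_n(E)$ by definition.

Conversely, let $W \in \fB_d(m) \cap M_m(E)$. The space $M_m(E)$ is spanned by the tuples $(e_k e_a^*) X (e_b e_l^*)$, which carry the $(a,b)$ entry of a fixed point $X$ in position $(k,l)$ and zeros elsewhere. So we can write
\[
W = \sum_{i=1}^r A_i X^{(i)} B_i
\]
with $X^{(i)} \in \Fix(f)(n_i)$, $A_i \in M_{m,n_i}$ and $B_i \in M_{n_i,m}$. Set
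\[
X = X^{(1)} \oplus \cdots \oplus X^{(r)} \oplus 0^{\oplus m}, \qquad
A = \begin{pmatrix} A_1 & \cdots & A_r & I - \sum_i A_iB_i \end{pmatrix}, \qquad
B = \begin{pmatrix} B_1 \\ \vdots \\ B_r \\ I \end{pmatrix}.
\]
The point $X$ is a direct sum of fixed points, so it is fixed. Moreover, $AB = I$ and $AXB = W$. By Proposition \ref{prop:compression}, $W$ is fixed.
\end{proof}

The origin entered only through the last summand of $X$, and any scalar fixed point can take its place. This gives the following version of the theorem, which can also be obtained from the results of \cite{Sha18} and \cite{BS}.

\begin{cor} \label{cor:affine}
Let $f \colon \fB_d \to \fB_d$ be an nc map that has a fixed point on some level. Then $f$ fixes a scalar point $\alpha$, and there is a linear subspace $E \subset \C^d$ such that
\[
\Fix(f)(n) = \fB_d(n) \cap \bigl(\alpha^{\oplus n} + M_n(E)\bigr) \quad \text{for all } n \geq 1.
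\]
\end{cor}
\begin{proof}
Let $P$ be a fixed point and put $\alpha = e_1^* P e_1$. Since $\alpha\alpha^* \leq e_1^* PP^* e_1 < 1$, Proposition \ref{prop:compression} shows that $\alpha$ is fixed. Let $E$ be the span of the entries of the tuples $X - \alpha^{\oplus n}$, where $n \geq 1$ and $X \in \Fix(f)(n)$. Again one inclusion holds by definition. If $W \in \fB_d(m)$ and $W - \alpha^{\oplus m} \in M_m(E)$, then, as above,
\[
W - \alpha^{\oplus m} = \sum_{i=1}^r A_i \bigl(X^{(i)} - \alpha^{\oplus n_i}\bigr) B_i
\]
with $X^{(i)} \in \Fix(f)(n_i)$. Define $A$ and $B$ as in the proof of Theorem \ref{thm:main}. Then $W = A(X^{(1)} \oplus \cdots \oplus X^{(r)} \oplus \alpha^{\oplus m})B$, and Proposition \ref{prop:compression} applies.
\end{proof}

\begin{rem}
We never used that $d$ is finite. If $d = \infty$, the entries of a point lie in $\ell^2$, and the sums over $j$ converge by the Cauchy--Schwarz inequality. All the statements and proofs of this section remain valid, with $E$ a linear subspace of $\ell^2$.
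\end{rem}

\section{Application to Multiplier Algebras of Noncommutative Varieties} \label{sec:application}

In this section $d$ and $e$ are finite. A subvariety $\fV \subset \fB_d$ is the common zero set of a family of bounded nc functions, and $H^\infty(\fV)$ is the algebra of bounded nc functions on $\fV$. It is the multiplier algebra of the nc complete Pick space associated with $\fV$ (see \cite{SSS}). An automorphism of $\fB_d$ is an nc self map with an nc inverse. For $0 \leq k \leq d$ we identify $\fB_k$ with the points of $\fB_d$ whose last $d - k$ coordinates vanish. We will use three known facts, none of which was needed in Section \ref{sec:main}.
\begin{itemize}
\item If $\fV \subset \fB_d$ and $\fW \subset \fB_e$ are subvarieties such that $H^\infty(\fV)$ and $H^\infty(\fW)$ are completely isometrically isomorphic, then there are nc maps $f \colon \fB_d \to \fB_e$ and $g \colon \fB_e \to \fB_d$ that restrict to mutually inverse bijections between $\fV$ and $\fW$ (see \cite[Theorem 6.12]{SSS} and \cite[Section 4]{Sha18}).
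\item Every automorphism of $\B_d$ extends to an automorphism of $\fB_d$ (see \cite{DP98} and \cite{Pop10}).
\item Bounded nc maps are holomorphic on each level (see \cite{KVV}).
\end{itemize}

The next theorem is due to Shamovich \cite[Theorem 4.1]{Sha18} for varieties with a scalar point, and to Belinschi and Shamovich \cite[Theorem A]{BS} in general. Once Corollary \ref{cor:affine} has supplied a scalar fixed point, we follow the argument of \cite{DRS15} and \cite{Sha18}.

\begin{thm} \label{thm:iso}
Let $\fV \subset \fB_d$ and $\fW \subset \fB_e$ be nonempty subvarieties such that $H^\infty(\fV)$ and $H^\infty(\fW)$ are completely isometrically isomorphic. Then, after applying automorphisms of $\fB_d$ and $\fB_e$, both varieties lie in $\fB_k$ for some $k$, and an automorphism of $\fB_k$ carries $\fV$ onto $\fW$.
\end{thm}
\begin{proof}
Take $f$ and $g$ as in the first fact. The map $g \circ f$ fixes $\fV$ pointwise, so by Corollary \ref{cor:affine} it fixes a scalar point $\alpha$. Moving $\alpha$ and $f(\alpha)$ to the origin by automorphisms, we may assume that $f(0) = 0$ and $g(0) = 0$. By Theorem \ref{thm:main}, after unitary changes of coordinates we have
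\[
\fV \subset \Fix(g \circ f) = \fB_k, \qquad \fW \subset \Fix(f \circ g) = \fB_l
\]
for some $k$ and $l$. If $g(f(X)) = X$, then $f(X)$ is fixed by $f \circ g$, and the same holds with $f$ and $g$ interchanged. Thus $f$ and $g$ restrict to mutually inverse nc maps between $\fB_k$ and $\fB_l$. On the first level they are biholomorphisms, so $k = l$, and the restriction of $f$ is the required automorphism.
\end{proof}

\begin{example}
In \cite[Section 4]{Sha18} there is a subvariety of $\fB_2$ that has no scalar points and contains
\[
P = \frac{1}{\sqrt{2}}\left( \begin{pmatrix} 0 & 1 \\ 0 & 0 \end{pmatrix}, \begin{pmatrix} 0 & 0 \\ 1 & 0 \end{pmatrix} \right).
\]
The upper left entry of $P$ is $0$, and the off-diagonal entries span $\C^2$. By Proposition \ref{prop:compression}, an nc self map of $\fB_2$ that fixes $P$ also fixes the origin. By Theorem \ref{thm:main}, it is then the identity.
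\end{example}

\begin{rem}
The row structure of the ball is essential. Consider the nc ball of strictly contractive $2 \times 2$ block matrices $Z = (Z_{ab})$, which quantizes a Cartan domain of type I. The map $Z \mapsto \left(\begin{smallmatrix} Z_{11} & 0 \\ 0 & Z_{11}^2 \end{smallmatrix}\right)$ is an nc self map that fixes the origin. Its scalar fixed points form a piece of a parabola, so Theorem \ref{thm:main} fails for this domain.
\end{rem}

\end{document}
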